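# THE COCYCLE EQUATION FOR FRØNSDAL'S TWIST; A PROOF BY DIFFERENTIATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frønsdal described exact deformations of generalized quantum groups by a twist $F$. He showed that the cocycle equation forces a linear recursion relation on $F$, and that the unique solution of that relation is a product $F^1F^2\cdots$. We give a short proof of this theorem and of its converse. Both sides of the cocycle equation are seen, by the Leibniz rule, to satisfy one first order differential equation with one initial value. No use is made of the universal R-matrix, its coproduct formulas or the Yang–Baxter relation. The proof holds for all values of the parameters, treats the esoteric and elliptic cases together, and determines every twist of the form considered.

## 1. Introduction.

The r-matrices of Belavin and Drinfeld [BD] are quantized by twisting the standard R-matrix, $R_\epsilon=(F^t)^{-1}RF$. The main result of [F1], Theorem 5.2 together with Proposition 5.4, determines $F$ from the cocycle equation for a class of algebras that includes the quantized Kac–Moody algebras. The converse, that the series found is really a cocycle, was obtained there only when the two sets of simple roots involved are disjoint. That case was also treated by Hodges [Ho]. We prove the theorem and its converse for the whole class.

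We describe the algebras in terms of the generators $f_\alpha=K^\alpha e_\alpha$, $f_{-\alpha}=e_{-\alpha}K_\alpha$ of [F1], Section 5.

**Definition 1.1.** Fix complex numbers $\varphi^{ab}$ and $H_a(\beta)$, for $a,b\in M$ and $\beta\in N$. Let $\mathcal A^0$ be the commutative algebra generated by the $H_a$, the exponentials $K_\alpha,K^\alpha$ and their inverses, where
$$K_\alpha=e^{\varphi^{ab}H_aH_b(\alpha)},\qquad K^\alpha=e^{-\varphi^{ab}H_a(\alpha)H_b},\qquad q_{\alpha\beta}=e^{\varphi^{ab}H_a(\alpha)H_b(\beta)}.$$
The algebra $\mathcal A$ is obtained by adjoining generators $f_{\pm\alpha}$, with $[H_a,f_{\pm\beta}]=\pm H_a(\beta)f_{\pm\beta}$ and
$$K_\alpha f_{\pm\beta}=q_{\beta\alpha}^{\pm1}f_{\pm\beta}K_\alpha,\qquad K^\alpha f_{\pm\beta}=q_{\alpha\beta}^{\mp1}f_{\pm\beta}K^\alpha,\qquad [f_\alpha,f_{-\beta}]=\delta_{\alpha\beta}(K_\alpha-K^\alpha).\tag{1.1}$$
We work with the opposite $\Delta'$ of Frønsdal's coproduct $\Delta$. The $H_a$ are primitive, the $K$'s are group-like, and
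$$\Delta'f_\alpha=f_\alpha\otimes K^\alpha+1\otimes f_\alpha,\qquad \Delta'f_{-\alpha}=f_{-\alpha}\otimes1+K_\alpha\otimes f_{-\alpha}.\tag{1.2}$$
The counit is denoted $\eta$. We take $N$ finite; countable $N$ is covered at the end of Section 4.

**Definition 1.2.** Let $\mathcal A^\pm$ be the free algebras on the $f_{\pm\alpha}$. Pair them by declaring words of different lengths orthogonal and setting
$$\langle f_{\alpha_1}\cdots f_{\alpha_n},\,f_{-\beta_1}\cdots f_{-\beta_n}\rangle=\sum_{w\in S_n}\ \prod_i\delta_{\beta_i,\alpha_{w(i)}}\prod_{i<j,\ w(i)>w(j)}q_{\beta_i\beta_j}.\tag{1.3}$$
Let $I^\pm\subset\mathcal A^\pm$ be the radicals, and $U^\pm=\mathcal A^\pm/I^\pm=\bigoplus_n U_n^\pm$, graded by length. The generalized quantum group $\mathcal A'$ is the quotient of $\mathcal A$ by the ideal generated by $I^+$ and $I^-$.

This is the quotient without "constants" on which Frønsdal's R-matrix is defined [F1], [F2]. For the usual quantized Kac–Moody algebras with generic $q$, the radicals are generated by the Serre relations [L]. It is standard that $\mathcal A'$ is a bialgebra containing $U^\pm$ and $\mathcal A^0$; the reason is recalled at the end of Section 2.

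The twists to be studied are the series
$$F=1+\sum_{n\ge1}\epsilon^nF_n,\qquad F_n\in(U_n^+\otimes U_n^-)[[\epsilon]].\tag{1.4}$$
Write $F_{1,23}=(1\otimes\Delta')F$ and $F_{12,3}=(\Delta'\otimes1)F$. The cocycle equation is
$$F_{1,23}\,F_{23}=F_{12,3}\,F_{12}.\tag{1.5}$$
This is Eq. (5.8) of [F1], with the spaces $3,1,2$ renumbered $1,2,3$.

Beyond the disjoint case, the proofs of (1.5) known to us rest on the universal R-matrix. Jimbo, Konno, Odake and Shiraishi [JKOS] treated the elliptic case. They expand both sides with the two coproduct formulas for $R$, then reorder the resulting infinite products by an induction on the Yang–Baxter relation, keeping track of Cartan factors. Isaev and Ogievetsky [IO] sketch a proof from the same ingredients for Belavin–Drinfeld triples. Etingof, Schedler and Schiffmann [ESS], developing the method of [ABRR], use left and right difference equations in two and three spaces, whose compatibility is again the Yang–Baxter relation. Negron [N] adapted their proof to roots of unity. The papers [JKOS], [ABRR] and [ESS] also construct dynamical twists, which we do not consider.

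Our argument is modelled on the proof of $e^{a+b}=e^ae^b$ by differentiation. Frønsdal's recursion relation is a first order differential equation for $F$. In Section 3, two lines of calculation show that both sides of (1.5) inherit it. Neither the product formula nor any condition on the parameters enters at this step. What remains, in Section 4, takes place in two spaces only.

The recursion relation and the product formula are due to Frønsdal, and our proof of Proposition 4.1 shortens a cancellation that he carried out in the elliptic case ([F1], Section 7). The description of all the factors by powers of one endomorphism is found in [JKOS], [ESS] and [IO]. The plan of comparing two solutions of a linear equation is that of [ABRR] and [ESS]. Our contribution is the observation that the first order equation can serve this purpose, with no compatibility condition to check.

## 2. Two derivatives.

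The material of this section is standard; compare Lusztig [L], Chapters 1, 3 and 4.

Let $D_\alpha,D^\alpha:\mathcal A^-\to\mathcal A$ be the derivations, obeying the ordinary Leibniz rule, such that
$$D_\alpha f_{-\beta}=\delta_{\alpha\beta}K_\alpha,\qquad D^\alpha f_{-\beta}=\delta_{\alpha\beta}K^\alpha.$$
Moving $K_\alpha$ to the left and $K^\alpha$ to the right, we write
$$D_\alpha y=K_\alpha\,\partial_\alpha y,\qquad D^\alpha y=(\partial^\alpha y)K^\alpha.$$
Each of $\partial_\alpha,\partial^\alpha$ acts on $f_{-\beta_1}\cdots f_{-\beta_n}$ by deleting one letter with $\beta_i=\alpha$, in all possible ways. By (1.1) the coefficients are $\prod_{j<i}q_{\beta_j\alpha}$ and $\prod_{j>i}q_{\alpha\beta_j}$, respectively. Sorting the terms of (1.3) by the value of $w^{-1}(1)$, or of $w^{-1}(n)$, therefore gives
$$\langle f_\alpha x,y\rangle=\langle x,\partial_\alpha y\rangle,\qquad\langle xf_\alpha,y\rangle=\langle x,\partial^\alpha y\rangle.\tag{2.1}$$
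Hence $I^+$ is an ideal and $I^-$ is stable under $\partial_\alpha$ and $\partial^\alpha$. Since (1.3) is unchanged when the two words are exchanged and $q$ is transposed, $I^-$ is an ideal too. Thus $D_\alpha$ and $D^\alpha$ induce derivations $U^-\to\mathcal A'$.

Choose dual bases $u_{ni}$ of $U_n^+$ and $v_{ni}$ of $U_n^-$, and form the series
$$\Theta=\sum_{n\ge0}(-1)^n\sum_iu_{ni}\otimes v_{ni}=1-\sum_\alpha f_\alpha\otimes f_{-\alpha}+\cdots.$$

**Notation.** Applied to a tensor, $D_\alpha$, $D^\alpha$ and $\eta$ always act on the last space.

**Proposition 2.1.** *Let $y\in U^-$.*

(a) $[f_\alpha,y]=D_\alpha y-D^\alpha y$.

(b) $D_\alpha(\Delta'y)=\Delta'(D_\alpha y)$.

(c) *If $D_\alpha y=0$ for all $\alpha$, then $y$ is a scalar.*

(d) $D_\alpha\Theta=-(f_\alpha\otimes K_\alpha)\,\Theta$ *and* $D^\alpha\Theta=-\Theta\,(f_\alpha\otimes K^\alpha)$.

**Proof.** Note that $\Delta'U^-\subset\mathcal A'\otimes U^-$, so (b) makes sense. In (a) and (b) the two sides obey the same Leibniz rule, and they agree on generators by (1.1) and (1.2). In (c), Eq. (2.1) shows that $y$ is orthogonal to every nonempty word.

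For (d), pair the second space with $x\in U_n^+$. This turns $\Theta$ into $(-1)^nx$. By (2.1) it turns $(1\otimes\partial_\alpha)\Theta$ into $(-1)^{n+1}f_\alpha x$, and $(1\otimes\partial^\alpha)\Theta$ into $(-1)^{n+1}xf_\alpha$. These two series are therefore $-(f_\alpha\otimes1)\Theta$ and $-\Theta(f_\alpha\otimes1)$. ∎

**Remark.** For completeness we justify the facts about $\mathcal A'$ stated after Definition 1.2. The symmetry $(f_{\pm\alpha},H_a,\varphi,\Delta')\to(f_{\mp\alpha},-H_a,\varphi^t,\Delta)$ lets us treat the negative side only.

The calculations (a) and (b) are valid in $\mathcal A$. By (b), pairing the second space of $\Delta'y$ with $f_{\alpha_1}\cdots f_{\alpha_n}$ gives $K_{\alpha_1}\cdots K_{\alpha_n}\partial_{\alpha_n}\cdots\partial_{\alpha_1}y$. For $y\in I^-$ this vanishes in $\mathcal A'$, so $\Delta'$ passes to the quotient.

Next, $\mathcal A$ acts on the crossed product $U^-\otimes\mathcal A^0$, with $f_{-\alpha}$ and $\mathcal A^0$ multiplying on the left and $f_\alpha\cdot yh=(D_\alpha y-D^\alpha y)h$. Here $I^+$ acts as zero, because it kills $\mathcal A^0$ and $[I^+,f_{-\beta}]\subset\mathcal A^0I^+$ by the mirror image of (a). So $\mathcal A'$ acts, and evaluation at $1$ shows that $U^-\otimes\mathcal A^0$ embeds in $\mathcal A'$.

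## 3. The cocycle equation.

**Proposition 3.1.** *Let $B$ be an algebra and $a_\rho,b_\rho\in\epsilon(B\otimes\mathcal A')[[\epsilon]]$. A solution $X\in(B\otimes U^-)[[\epsilon]]$ of*
$$D_\rho X=Xa_\rho-b_\rho X,\qquad\rho\in N,$$
*is determined by its initial value $\eta X$.*

**Proof.** Suppose two solutions with the same initial value differ, and take the first nonzero coefficient of their difference. It is killed by every $D_\rho$, so it lies in $B\otimes1$ by Proposition 2.1(c). It is also killed by $\eta$, so it is zero, a contradiction. ∎

For a series (1.4), define a matrix $C$ over $\epsilon\mathbb C[[\epsilon]]$ and elements $x_\rho$ by
$$\epsilon F_1=-\sum_{\sigma,\rho}C_{\sigma\rho}\,f_\sigma\otimes f_{-\rho},\qquad x_\rho=\sum_\sigma C_{\sigma\rho}f_\sigma.$$
Then $\eta F=1$ and $\eta D_\rho F=-x_\rho$.

**Theorem 3.2.** *A series (1.4) satisfies the cocycle equation (1.5) if and only if*
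$$D_\rho F=F\,(1\otimes x_\rho)-(\Delta'x_\rho)\,F,\qquad\rho\in N.\tag{3.1}$$
*There is at most one such series for each matrix $C$.*

**Proof.** Let $X=F_{1,23}F_{23}$ and $Y=F_{12,3}F_{12}$. Both have their third space in $U^-$, and $\eta X=F=\eta Y$. The Leibniz rule and Proposition 2.1(b) give
$$D_\rho X=(D_\rho F)_{1,23}\,F_{23}+F_{1,23}\,(D_\rho F)_{23},\qquad D_\rho Y=(D_\rho F)_{12,3}\,F_{12}.\tag{3.2}$$
Applying $\eta$, we get
$$\eta D_\rho X=D_\rho F-F(1\otimes x_\rho),\qquad \eta D_\rho Y=-(\Delta'x_\rho)F.$$
So $X=Y$ implies (3.1).

Conversely, assume (3.1). Write $x^{(3)}=1\otimes1\otimes x_\rho$ and $x^{(23)}=1\otimes\Delta'x_\rho$, and let $x^{(123)}$ be the iterated coproduct of $x_\rho$. Substitution in (3.2) gives
$$\begin{aligned}
D_\rho X&=\bigl(F_{1,23}\,x^{(23)}-x^{(123)}F_{1,23}\bigr)F_{23}+F_{1,23}\bigl(F_{23}\,x^{(3)}-x^{(23)}F_{23}\bigr)=Xx^{(3)}-x^{(123)}X,\\
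D_\rho Y&=\bigl(F_{12,3}\,x^{(3)}-x^{(123)}F_{12,3}\bigr)F_{12}=Yx^{(3)}-x^{(123)}Y.
\end{aligned}$$
By Proposition 3.1, $X=Y$. The same proposition, applied to (3.1), gives the uniqueness of $F$. ∎

## 4. The product formula.

**Definition 4.** A pair $(\sigma,\rho)$ is *matched* if $K^\sigma=K_\rho$. A matrix $T=(T_{\sigma\rho})$ over $\epsilon\mathbb C[[\epsilon]]$ is *admissible* if $T_{\sigma\rho}=0$ for every pair that is not matched.

**Proposition 4.1.** *Let $T$ be admissible. Then $Tf_\rho=\sum_\sigma T_{\sigma\rho}f_\sigma$ defines an algebra endomorphism of $U^+[[\epsilon]]$. The product*
$$F=F^1F^2F^3\cdots,\qquad F^m:=(T^m\otimes1)\Theta,\tag{4.1}$$
*has the form (1.4), with $C=T+T^2+\cdots$, and it satisfies (3.1).*

**Proof.** If $(\sigma,\rho)$ is matched, (1.1) gives $q_{\sigma\beta}^{-1}=q_{\beta\rho}$ for all $\beta$. For two matched pairs it follows that
$$q_{\sigma\sigma'}=q_{\sigma'\rho}^{-1}=q_{\rho\rho'}.\tag{4.2}$$
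Define $T$ on the free algebra, and define $T^*$ likewise by $T^*f_{-\sigma}=\sum_\rho T_{\sigma\rho}f_{-\rho}$. By (4.2), $\langle Tx,y\rangle=\langle x,T^*y\rangle$ holds for each $w$ in (1.3) separately. So $T$ preserves the radical and acts on $U^+[[\epsilon]]$.

The part of $F^m$ of degree $n$ is divisible by $\epsilon^{mn}$. Hence the product converges and has the form (1.4). Its part of degree one gives $C=T+T^2+\cdots$.

For $m\geq0$, let $[Z]_m=F^1\cdots F^m\,Z\,F^{m+1}\cdots$ be the product with $Z$ inserted after $m$ factors. The Leibniz rule and Proposition 2.1(d) give
$$D_\rho F=-\sum_{m\ge0}\,[T^{m+1}f_\rho\otimes K_\rho]_m,\qquad D^\sigma F=-\sum_{m\ge1}\,[T^mf_\sigma\otimes K^\sigma]_m.$$
Since $T$ is admissible, $T^{m+1}f_\rho\otimes K_\rho=\sum_\sigma T_{\sigma\rho}\,T^mf_\sigma\otimes K^\sigma$. Separating the term $m=0$, we obtain
$$D_\rho F=\sum_\sigma T_{\sigma\rho}\bigl(D^\sigma F-(f_\sigma\otimes K^\sigma)F\bigr).$$
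By Proposition 2.1(a), $D^\sigma F=D_\sigma F-[1\otimes f_\sigma,F]$. Thus
$$D_\rho F=\sum_\sigma T_{\sigma\rho}\,(D_\sigma F+G_\sigma),\qquad G_\sigma:=F(1\otimes f_\sigma)-(\Delta'f_\sigma)F.$$
Inverting $1-T$ gives $D_\rho F=\sum_\sigma C_{\sigma\rho}G_\sigma$, which is (3.1). ∎

**Theorem 4.2.** *Formula (4.1) is a bijection from the admissible matrices to the solutions of the cocycle equation of the form (1.4).*

**Proof.** Each product is a solution, by Proposition 4.1 and Theorem 3.2, and it determines $T=C(1+C)^{-1}$.

Conversely, let $F$ be a solution. In (3.1), take the coefficient of $f_\sigma$ in the first space:
$$-C_{\sigma\rho}K_\rho=\sum_\beta C_{\sigma\beta}(K_\beta-K^\beta)C_{\beta\rho}-K^\sigma C_{\sigma\rho}.$$
With $P=\operatorname{diag}(K_\beta)$ and $Q=\operatorname{diag}(K^\beta)$, this reads $(1+C)QC=CP(1+C)$. Multiply on both sides by $(1+C)^{-1}$ and put $T=C(1+C)^{-1}$. The result is $QT=TP$, which says that $T$ is admissible. The product (4.1) for this $T$ has the same matrix $C$ as $F$, so it equals $F$ by Theorem 3.2. ∎

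Frønsdal's theorem is the case in which $T$ comes from a map of simple roots. Let $\tau:\hat\Gamma_1\to\hat\Gamma_2$ be a bijection between subsets of $N$ such that every pair $(\sigma,\tau\sigma)$ is matched; this is condition (5.7) of [F1]. The subsets may overlap and $\tau$ may have cycles. Set
$$Tf_{\tau\sigma}=\epsilon f_\sigma\quad(\sigma\in\hat\Gamma_1),\qquad Tf_\rho=0\quad(\rho\notin\hat\Gamma_2).\tag{4.3}$$
Call a series (1.4) *normalized* if its matrix $C$ agrees with $T+T^2+\cdots$ at the matched pairs. Below, $m$ runs over the positive integers for which $\tau^m\sigma$ is defined.

**Theorem 4.3** ([F1], Theorem 5.2 and Proposition 5.4, with the converse). *For a series (1.4) the following are equivalent.*

(i) *$F$ is normalized and satisfies the cocycle equation.*

(ii) *One has*
$$F_1=-\sum_{\tau^m\sigma=\rho}\epsilon^{m-1}f_\sigma\otimes f_{-\rho},\tag{4.4}$$
*and, with $F_0=1$, for every $n\ge1$ and $\rho\in N$,*
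$$(1\otimes K_\rho\partial_\rho)F_n+\sum_{\tau^m\sigma=\rho}\epsilon^m[1\otimes f_\sigma,F_n]+\sum_{\tau^m\sigma=\rho}\epsilon^{m-1}(f_\sigma\otimes K^\sigma)F_{n-1}=0.\tag{4.5}$$

(iii) *$F$ is the product (4.1), with $T$ given by (4.3).*

*In particular, there is exactly one such series. It involves only the $f_\sigma$ with $\sigma\in\hat\Gamma_1$ and the $f_{-\rho}$ with $\rho\in\hat\Gamma_2$, and (4.5) determines each $F_n$ from $F_{n-1}$.*

**Proof.** Equation (4.4) says that $C=T+T^2+\cdots$. Then (4.5) is the part of (3.1) of degree $n$ in the first space, divided by $\epsilon^n$. So (iii) implies (ii) by Proposition 4.1, and (ii) implies (i) by Theorem 3.2.

Assume (i). By Theorem 4.2, $F$ is the product attached to an admissible matrix $T'$. If $T'\ne T$, the lowest term in $\epsilon$ of $\sum_m(T'^m-T^m)$ is that of $T'-T$. This is nonzero at some matched pair, contrary to the normalization. Hence (iii) holds.

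The assertion about generators follows from (4.3), since each term of $\Theta$ can be written with the same indices, up to order, in both spaces. Finally, the difference $Z$ of two candidates for $F_n$ satisfies $D_\rho Z=[Z,1\otimes x_\rho]$ and $\eta Z=0$, so it vanishes by Proposition 3.1. ∎

**Remarks.** (1) A normalization is left implicit in [F1], but one is needed for (4.4), since $F=1$ is also a cocycle. Ours fixes only what is free. Indeed, the entries of $T+T^2+\cdots$ at the matched pairs can be prescribed at will, by choosing an admissible $T$ order by order. Theorem 4.2 also shows that no cocycle satisfies (4.4) unless the pairs $(\sigma,\tau\sigma)$ are matched. The hypothesis in [F1] that $\tau$ extends to an isomorphism of algebras was not needed.

(2) The factors $F^m$ are those of [F1]. They are characterized there by Eqs. (6.10) and (7.4), which are the image of the first formula in Proposition 2.1(d) under $T^m\otimes1$. As for their coefficients, consider the recursion relation (2.5) of [F1] for the terms $t_n$ of the standard R-matrix. Its part containing $e^{\varphi(\gamma,\cdot)}$ reads $(1\otimes\partial_\gamma)t_n=(e_{-\gamma}\otimes1)t_{n-1}$, where $\partial_\gamma$ acts on positive words, with $q_{\gamma\beta}^{-1}$ in place of $q_{\beta\gamma}$. By (2.1) and the symmetry of (1.3), $t_n$ is the sum over dual bases for the pairing that belongs to $-\varphi$. So, apart from the sign $(-1)^n$ and the order of the two spaces, $\Theta$ has the coefficients of $R$ with $\varphi$ replaced by $-\varphi$.

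(3) If $N$ is countably infinite, the sums need a convention. We admit the matrices and series in which, modulo each power of $\epsilon$, every index or multidegree on one side occurs with only finitely many on the other. This class contains (4.3) and is closed under the products and inversions used above. Each of our identities then has finitely many terms for a given power of $\epsilon$ and given multidegrees in the first and last spaces. Read in this way, the proofs are unchanged.

## 5. Deformed R-matrices.

The passage from a cocycle to an R-matrix is Drinfeld's [D], and appears as Theorem 5.1 in [F1]. We recall it briefly. Suppose that $R$ satisfies the Yang–Baxter relation and $\Delta R=R\Delta'$, and put $\tilde R=(F^t)^{-1}RF$. Let $W_{123}$ be the common value of the two sides of (1.5). Its two expressions give
$$R_{12}W_{123}=W_{213}\tilde R_{12},\qquad R_{23}W_{123}=W_{132}\tilde R_{23}.$$
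Applying these three times to each product, we find
$$(R_{12}R_{13}R_{23}-R_{23}R_{13}R_{12})\,W_{123}=W_{321}\,(\tilde R_{12}\tilde R_{13}\tilde R_{23}-\tilde R_{23}\tilde R_{13}\tilde R_{12}).$$
So $\tilde R$ satisfies the Yang–Baxter relation. The coproduct $F^{-1}\Delta'F$ is coassociative, since both of its iterates are the iterate of $\Delta'$ conjugated by $W_{123}$. Every admissible matrix thus gives an exact deformation.

**Examples.** (1) For one matched pair with $\sigma\ne\rho$ we have $T^2=0$. Put $q=q_{\rho\rho}$ and $[n]_q=1+q+\dots+q^{n-1}$. Then (1.3) gives
$$F=\sum_n\frac{(-\epsilon)^n}{[n]_q!}\,f_\sigma^n\otimes f_{-\rho}^n,$$
where the sum runs over those $n$ for which $[n]_q!\neq0$.

(2) If $N$ is finite and $\tau$ has no cycles, then $T$ is a nilpotent matrix and the product (4.1) is finite. This includes the twists behind the esoteric r-matrices of [F1], Section 6.

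(3) For the loop algebra of $sl(n)$, with $\tau$ the rotation of the affine Dynkin diagram, the product is infinite. It is the elliptic twist of [F1], Section 7, and Theorem 4.3 covers it as a formal series in $\epsilon$ without further argument.
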